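\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Diff}{\operatorname{Diff}_{\mathrm{sc}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ext}{\mathsf E}

\title[Sharp higher order inverse scattering]{Sharp higher order inverse
scattering and transparent Schwartz potentials}
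\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Joshi recovered the asymptotics of an aradial perturbation of
order $l$ of $\Delta^k$ on $\R^n$ from the scattering matrix at $l+1$ energies.
We show that $\lfloor l/2\rfloor+1$ energies suffice, on $\R^n$ and on a large
class of asymptotically Euclidean manifolds, and that this number is optimal.
We also show that the Schwartz ambiguity in such results is genuine. In every
dimension $n\geq2$, no real radial Schwartz potential for $\Delta$ is determined
by its scattering matrix at a fixed energy, and every $\Delta^k$ has nonzero
Schwartz potentials which are transparent at that energy.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we sharpen the inverse scattering theorem of Christiansen and
Joshi \cite{CJ} for perturbations of powers of the Laplacian. We find the exact
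number of energies needed to recover the asymptotics of a perturbation, and we
carry the result from Euclidean space to manifolds. We then answer, in the
negative, the question left open in \cite{CJ} of whether the whole perturbation
can be recovered at a fixed energy.

The setting is that of Melrose \cite{M}. Let $X$ be a compact $n$-dimensional
manifold with connected boundary $Y$, and let its interior carry a metric which
near $Y$ is
\[
g=\frac{dx^2}{x^4}+\frac{h(x,y,dy)}{x^2}.
\]
Here $x$ is a boundary defining function and $h$ is a smooth family of metrics
on $Y$. We give $Y$ the metric $h_0=h|_{x=0}$. For $\R^n$ one takes $x=1/|z|$,
and $Y$ is the unit sphere. Let $\Delta\geq 0$ be the Laplacian of $g$, and let
$\Diff^m(X)$ consist of the operators of order at most $m$ generated over
$C^\infty(X)$, near $Y$, by $x^2D_x$ and $xD_y$. A \emph{short range
perturbation} of $\Delta^k$ is a symmetric $V\in x^2\Diff^{2k-1}(X)$. Smooth
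functions vanishing to infinite order at $Y$ are called Schwartz.

For $\lambda>0$ and $f\in C^\infty(Y)$, the equation
$(\Delta^k+V-\lambda^{2k})u=0$ has a solution
\[
u=x^{\frac{n-1}2}\bigl(e^{i\lambda/x}f_++e^{-i\lambda/x}f_-\bigr),
\qquad f_\pm\in C^\infty(X),\quad f_-|_Y=f,
\]
and the scattering matrix is defined by $S_V(\lambda)f=f_+|_Y$.

Gauge transformations do not change $S_V(\lambda)$, so recovering $V$ requires a
normalization. Following \cite{CJ}, we call an operator \emph{aradial} if near
$Y$, modulo Schwartz coefficients, it has the form
$\sum_\alpha w_\alpha(x,y)(xD_y)^\alpha$. Every potential is aradial.
Theorem~1.3 of \cite{CJ} says that on $\R^n$ an aradial difference $V_1-V_2$ of
order $l$ has Schwartz coefficients if $S_{V_1}(\lambda)-S_{V_2}(\lambda)$ is
smoothing for $l+1$ values of $\lambda>0$.

\begin{defn}
Let $H$ generate the geodesic flow $\phi_s$ on the unit cosphere bundle $S^*Y$.
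We call $Y$ \emph{nonresonant} if, for every integer $q\neq0$, the equation
$Hu=iqu$ has no nonzero solution $u\in C^\infty(S^*Y)$.
\end{defn}

Our first result is

\begin{thm}\label{thm:inv}
Let $n\geq3$, and let $V_1,V_2$ be short range perturbations of $\Delta^k$ whose
difference is aradial and of order at most $l$. Assume one of the following.
\begin{enumerate}
\item[(i)] $Y$ has constant curvature $1$, as it does for $\R^n$.
\item[(ii)] $Y$ is nonresonant.
\item[(iii)] $l=0$, and there is no $y\in Y$ such that all unit speed geodesics
from $y$ meet at time $\pi$.
\end{enumerate}
If $S_{V_1}(\lambda)-S_{V_2}(\lambda)$ is smoothing for $\lfloor l/2\rfloor+1$
values of $\lambda>0$, then $V_1-V_2$ has Schwartz coefficients.
\end{thm}

For a difference of the highest order, $2k-1$, the number of energies thus drops
from $2k$ to $k$. The geometric condition in (iii) holds for every metric on $Y$
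if $\pi_1(Y)$ is infinite, since a geodesic ray without conjugate points then
leaves each point. Condition (ii) is also mild.

\begin{prop}\label{prop:nonres}
Let $n\geq3$. If $Y$ has no conjugate points, or if $\phi_s$ has a dense orbit,
then $Y$ is nonresonant. For an arbitrary metric $h_0$, the manifold $(Y,ch_0)$
is nonresonant for all but countably many $c>0$.
\end{prop}

The number of energies cannot be lowered again.

\begin{thm}\label{thm:sharp}
Let $n\geq3$ and $0\leq l\leq2k-1$, and fix any $\lfloor l/2\rfloor$ values of
$\lambda>0$. There is an aradial short range perturbation $V$ of $\Delta^k$ on
$\R^n$, of order at most $l$, whose coefficients are not Schwartz and for which
$S_V(\lambda)-S_0(\lambda)$ is smoothing at each of these values.
\end{thm}

Nor can the conclusion of Theorem~\ref{thm:inv} be strengthened to $V_1=V_2$,
even if $l=0$ and the scattering matrices are equal.

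\begin{thm}\label{thm:transp}
Let $n\geq2$, $k\geq1$ and $\lambda>0$, and let $V_0$ be a real radial Schwartz
function on $\R^n$. If $k>1$, assume that $\sup\jz^{3n+17}|V_0(z)|$ is
sufficiently small, depending on $n,k,\lambda$. Then for every $D\geq1$ there is
a continuous injective map $a\mapsto V_a$ from $\R^D$ to the real radial
Schwartz functions, taking $0$ to $V_0$, such that
\[
S_{V_a}(\lambda)=S_{V_0}(\lambda)\qquad\text{for all }a\in\R^D.
\]
In particular, for all $n\geq2$, $k\geq1$ and $\lambda>0$ there are nonzero real
Schwartz potentials $V$ which are transparent: $S_V(\lambda)=S_0(\lambda)$.
\end{thm}

Our proof of Theorem~\ref{thm:inv} follows the plan of Joshi and S\'a Barreto
\cite{JS1,JS2,JS3}, which rests on the work of Melrose and Zworski \cite{MZ} and
is also the plan of \cite{CJ}. One expresses a principal symbol as a weighted
integral over geodesics of length $\pi$, and then shows that this transform is
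injective. We compute the symbol with Gaussian beams \cite{R}. The saving in
energies comes from reversing geodesics, which is how Weder and Yafaev \cite{WY}
separated electric from magnetic potentials at one energy. On the sphere, a
short argument on $SO(3)$ replaces the integral geometry used in \cite{CJ}.

For $k=1$, some boundaries other than the unit sphere are treated in
\cite{JS1,JS3}, and \cite{JS2} recovers the asymptotics of a metric and a
potential together from two energies. Guillarmou, Lassas and Tzou \cite{GLT}
study related transforms on the boundary under hypotheses such as injectivity
radius greater than $\pi$, ergodicity, or negative curvature. The restriction
$n\geq3$ is not stated in \cite[Theorem~1.3]{CJ}, but it is needed; see
\cite{WY}.

The background to Theorem~\ref{thm:transp} concerns $k=1$. For $n\geq3$,
exponentially decaying potentials are determined at a fixed energy, by Novikov
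\cite{No} and Uhlmann--Vasy \cite{UV}. Newton \cite{Ne} and Sabatier \cite{Sa}
found transparent potentials on $\R^3$ which decay like $|z|^{-3/2}$. Grinevich
and Novikov \cite{GN} constructed radial transparent Schwartz potentials on
$\R^2$ by the $\bar\p$-method. Separation of variables transfers their examples
to even dimensions, but not to odd ones. See \cite{DN} for further results on
radial potentials. We know of no earlier Schwartz counterexample in any odd
dimension $n\geq 3$, including $n=3$.

We obtain Theorem~\ref{thm:transp} from the implicit function theorem, treating
the scattering map as a nonlinear Fredholm map, as Eskin and Ralston \cite{ER}
did for backscattering. The Born approximation sees $\widehat V(\xi)$ only for
$|\xi|\leq2\lambda$, so it has a large kernel. The obstacle is that inverting it
loses half of all derivatives at $|\xi|=2\lambda$. We show that for radial
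potentials the nonlinear terms gain more than this. We do not settle the
corresponding question for a nonradial $V_0$, nor do we classify the boundaries
for which Theorem~\ref{thm:inv} holds.

\section{Review of scattering theory for $\Delta^k+V$}\label{s:review}

This section collects the results of \cite{CJ} that we use, and deduces from
them an estimate for approximate solutions. Fix $\lambda>0$ and a short range
perturbation $V$, and put
\[
P=\Delta^k+V-\lambda^{2k},\qquad e_\pm=x^{\frac{n-1}2}e^{\pm i\lambda/x},\qquad
\cA_\lambda=e_+C^\infty(X)+e_-C^\infty(X).
\]
For $u=e_+f_++e_-f_-\in\cA_\lambda$ write $b^\pm(u)=f_\pm|_Y$.

\begin{prop}[{\cite[Theorems 1.1, 1.2 and Section 2]{CJ}}]\label{prop:CJ}
\leavevmode
\begin{enumerate}
\item[(a)] For $f\in C^\infty(Y)$ there is $u\in\cA_\lambda$, unique modulo
Schwartz functions, with $Pu=0$ and $b^-(u)=f$. The map
$S=S_V(\lambda):f\mapsto b^+(u)$ is unitary. It is a classical Fourier integral
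operator of order $0$, whose canonical transformation is the time $\pi$ geodesic
flow.
\item[(b)] We have $P\cA_\lambda\subset x^2\cA_\lambda$. Any pair of smooth
boundary values $b^\pm$ is attained by some $u\in\cA_\lambda$ for which $Pu$ is
Schwartz.
\item[(c)] If $u,v\in\cA_\lambda$ and $Pu,Pv$ are Schwartz, then
\[
2ik\lambda^{2k-1}\bigl(\la b^+(u),b^+(v)\ra-\la b^-(u),b^-(v)\ra\bigr)
=\la u,Pv\ra-\la Pu,v\ra .
\]
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:approx}
There are $C$ and $M$ such that, for all $u\in\cA_\lambda$ and
$\psi\in C^\infty(Y)$,
\[
|\la b^+(u)-Sb^-(u),\psi\ra|\leq C\|\psi\|_{C^M}\|x^{-1}Pu\|_{L^2(X,dg)}.
\]
\end{lemma}

\begin{proof}
Choose $v\in\cA_\lambda$ with $Pv=0$, $b^-(v)=S^*\psi$ and $b^+(v)=\psi$. By (b)
we can write $u=u'+u''$ with $Pu'$ Schwartz and $u''\in x\cA_\lambda$.
Integration by parts over $\{x>x_0\}$ gives $\la Pu'',v\ra=0$, because the
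boundary terms are $O(x_0)$. Applying (c) to $u'$ and $v$, we get
\[
2k\lambda^{2k-1}|\la b^+(u)-Sb^-(u),\psi\ra|=|\la Pu,v\ra|
\leq\|x^{-1}Pu\|_{L^2}\|xv\|_{L^2},
\]
and both norms are finite. So the distributions $b^+(u)-Sb^-(u)$ with
$\|x^{-1}Pu\|_{L^2}\leq1$ are bounded on each test function. The
Banach--Steinhaus theorem on $C^\infty(Y)$ gives the estimate.
\end{proof}

\section{The difference of two scattering matrices}\label{s:symbol}

Here we extend to all asymptotically Euclidean manifolds the symbol formula
obtained in \cite[Section 4]{CJ} for $\R^n$ and in \cite{JS1} for potentials
with $k=1$. The \emph{boundary symbol} $w(y,\tau,\mu)$ of $W\in\Diff^m(X)$ is
obtained by replacing $x^2D_x$ by $\tau$ and $xD_y$ by $\mu$, and setting $x=0$.

\begin{prop}\label{prop:symbol}
Let $V_1,V_2$ be short range perturbations with $V_1-V_2=x^{r+1}W$, where
$r\geq1$ is an integer and $W\in\Diff^{2k-1}(X)$ has boundary symbol $w$. Then
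$A=S_{V_2}(\lambda)^{-1}S_{V_1}(\lambda)-\Id$ is a classical pseudodifferential
operator of order $-r$. Its symbol of that order at $v\in S^*Y$ is
\begin{equation}\label{eq:symbol}
\frac{\lambda^{r+1-2k}}{2ik}\int_0^\pi
w\bigl(y(s),\lambda\cos s,\lambda\sin s\;\eta(s)\bigr)\sin^{r-1}s\,ds,
\end{equation}
where $(y(s),\eta(s))=\phi_s(v)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:CJ}(a), $A$ is a classical pseudodifferential operator
of order $0$. We test it on
\[
f_\eps=\chi e^{i\varphi_0/\eps},\qquad\eps\to0^+,
\]
where $\chi$ is a cutoff equal to $1$ near $y(0)$, and at $y(0)$ the phase
satisfies $\varphi_0=0$, $d\varphi_0=\eta(0)$ and
$\operatorname{Im}\varphi_0''>0$. For any classical operator $A'$ of order $-j$,
\[
\la A'f_\eps,f_\eps\ra/\|f_\eps\|^2=\eps^j\bigl(\sigma_{-j}(A')(v)+o(1)\bigr).
\]
It therefore suffices to prove, for every $v$, that
$\eps^{-r}\la Af_\eps,f_\eps\ra/\|f_\eps\|^2$ tends to \eqref{eq:symbol}. The
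symbols of $A$ of orders $0,\dots,1-r$ then vanish one after another.

We first rescale the equation. The form of the metric gives
\[
e_\pm^{-1}(\Delta-\lambda^2)e_\pm
=x^2\bigl(\mp2\lambda D_x+D_xx^2D_x+\Delta_{h(x)}+B_\pm\bigr),
\qquad B_\pm\in\Diff^1(X).
\]
Put $x=\eps t$. Since $x^2D_x=t^2\eps D_t$ and $xD_y=t\,\eps D_y$, elements of
$\Diff^m(X)$ become semiclassical differential operators in $(t,y)$, with
coefficients smooth up to $t=0$ and $\eps=0$. Write
\[
P_j=\Delta^k+V_j-\lambda^{2k}=Q(\Delta-\lambda^2)+V_j,\qquad
Q=\sum_{m=0}^{k-1}\lambda^{2m}\Delta^{k-1-m}.
\]
Conjugation by $e_\pm$ or by $x^2$ preserves $\Diff^m(X)$. Hence
\[
L_j^\pm=t^{-2}e_\pm^{-1}P_je_\pm
\]
is again a semiclassical differential operator with coefficients smooth up to
$t=0$ and $\eps=0$. Its principal symbol is real and independent of $j$. It is
the product of
\[
\ell_\pm=\mp2\lambda\xi+t^2\xi^2+|\eta|^2_{h_0}
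\]
with a factor equal to $k\lambda^{2k-2}$ on $\{\ell_\pm=0\}$; here $\xi$ is dual
to $t$. Moreover
\begin{equation}\label{eq:Ldiff}
L_1^\pm-L_2^\pm=\eps^{r+1}t^{r-1}e_\pm^{-1}We_\pm,
\end{equation}
and $e_\pm^{-1}We_\pm$ has semiclassical principal symbol
$w(y,t^2\xi\mp\lambda,t\eta)$.

The curve
\[
t=\lambda\sin s,\qquad \xi=\frac{\pm1}{\lambda(1\mp\cos s)},\qquad
(y,\eta)=\phi_s(v)
\]
is a null bicharacteristic of $\ell_-$ for $0\leq s<\pi$ and of $\ell_+$ for
$0<s\leq\pi$. Along it $t^2\xi\mp\lambda=\lambda\cos s$, and the Hamilton field
of $\ell_\pm$ is $2\p_s$. Its projection $\Gamma$ to $(t,y)$-space is a regular
curve, transversal to $t=0$ at both ends.

We now apply the Gaussian beam construction \cite{R} along $\Gamma$. It gives
phases $\varphi_\pm$ and amplitudes $a^{(j)}\sim\sum_m\eps^ma_m^{(j)}$, cut off
to a thin tube around $\Gamma$, such that
\[
L_j^\pm\bigl(e^{i\varphi_\pm/\eps}a^{(j)}\bigr)=O(\eps^\infty)
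\]
uniformly up to $t=0$. The eikonal and transport equations are solved to
infinite order on $\Gamma$, with initial data $\varphi_0$ and $1$ at $s=0$. On
$\Gamma$ we have $d\varphi_\pm=(\xi,\eta)$, and $\operatorname{Im}\varphi_\pm$
is comparable to the squared distance from $\Gamma$. We use the lower sign for
$s\leq2\pi/3$ and the upper sign for $s\geq\pi/3$. On the overlap the two
problems are the same, with $\varphi_+=\varphi_--2\lambda/t$. If $\Gamma$ meets
itself, we work on an immersed tube and add the contributions of its sheets.

The phase does not depend on $j$. The transport equation for $a_m^{(j)}$ arises
at order $\eps^{m+1}$, so by \eqref{eq:Ldiff} we may take
$a_m^{(1)}=a_m^{(2)}=a_m$ for $m<r$. On $\Gamma$ the transport operator has the
form $T=2k\lambda^{2k-2}\p_s+\beta(s)$. We have $Ta_0=0$ and $a_0(0)=1$, so
$a_0$ does not vanish on $\Gamma$. The difference
$\tilde a=a_r^{(1)}-a_r^{(2)}$ satisfies, on $\Gamma$,
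\[
\tfrac1i T\tilde a+(\lambda\sin s)^{r-1}
w\bigl(y(s),\lambda\cos s,\lambda\sin s\;\eta(s)\bigr)a_0=0,
\qquad\tilde a(0)=0.
\]
Hence the value of $\tilde a/a_0$ at $s=\pi$ is \eqref{eq:symbol}.

The functions $u_j=e_\pm e^{i\varphi_\pm/\eps}a^{(j)}$ lie in $\cA_\lambda$ and
satisfy $|P_ju_j|\leq t^2x^{(n-1)/2}O(\eps^\infty)$. Thus
$\|x^{-1}P_ju_j\|_{L^2}=O(\eps^\infty)$. Also $b^-(u_j)=f_\eps+O(\eps^\infty)$
in $C^\infty(Y)$. Every $C^M$ norm of $\psi=b^+(u_j)-S_{V_j}b^-(u_j)$ grows at
most polynomially in $1/\eps$, so Lemma~\ref{lem:approx} with this $\psi$ gives
\[
\|b^+(u_j)-S_{V_j}f_\eps\|_{L^2}=O(\eps^\infty).
\]
By unitarity,
\[
\frac{\la Af_\eps,f_\eps\ra}{\|f_\eps\|^2}
=\frac{\la b^+(u_1)-b^+(u_2),b^+(u_2)\ra}{\|b^+(u_2)\|^2}+O(\eps^\infty)
=\eps^r\Bigl(\frac{\tilde a}{a_0}\Big|_{s=\pi}+o(1)\Bigr),
\]
since the $b^+(u_j)$ are Gaussians with a common phase, concentrating at
$y(\pi)$.
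\end{proof}

\section{The inverse problem}\label{s:inverse}

We now turn to Theorems~\ref{thm:inv} and~\ref{thm:sharp}. Formula
\eqref{eq:symbol} leads to the transforms
\[
I_mf(v)=\int_0^\pi f(\phi_sv)\sin^ms\,ds,\qquad f\in C^\infty(S^*Y),\quad
m=0,1,2,\dots
\]
The reduction from $m$ to $m-2$ in the next lemma comes from \cite{JS1}.

\begin{lemma}\label{lem:modes}
Suppose $I_mf=0$. Then $f\circ\phi_\pi=(-1)^mf$. The Fourier coefficients
\[
f_q=\frac1{2\pi}\int_0^{2\pi}e^{-iqs}f\circ\phi_s\,ds,\qquad q\in\mathbb Z,
\]
are smooth, satisfy $Hf_q=iqf_q$ and $f=\sum f_q$, and vanish for $|q|\leq m+1$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{gather*}
(H^2+m^2)I_mf=m(m-1)I_{m-2}f\qquad(m\geq2),\\
(H^2+1)I_1f=f\circ\phi_\pi+f,\qquad HI_0f=f\circ\phi_\pi-f.
\end{gather*}
So $I_{m'}f=0$ whenever $0\leq m'\leq m$ and $m'\equiv m\pmod2$, and
$f\circ\phi_\pi=(-1)^mf$. In particular $f$ is $2\pi$-periodic along the flow,
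which gives the expansion, and $f_q=0$ unless $q\equiv m\pmod2$. If
$q\equiv m\pmod 2$ and $|q|\leq m$, then
\[
0=(I_{|q|}f)_q=f_q\int_0^\pi e^{iqs}\sin^{|q|}s\,ds .
\]
The last integral has modulus $2^{-|q|}\pi$, so $f_q=0$.
\end{proof}

\begin{prop}\label{prop:inj}
Let $n\geq3$, and let $f$ be a smooth function on $T^*Y$ which is a homogeneous
polynomial of degree $j$ on the fibres. Suppose that $I_mf=0$ for some $m\geq j$.
If one of the conditions {\rm(i)--(iii)} of Theorem~\ref{thm:inv} holds, with
$l=j$, then $f=0$.
\end{prop}

\begin{proof}
Under (ii) this follows at once from Lemma~\ref{lem:modes}.

Under (i), lift $f$ to the unit sphere. Every unit covector is tangent to a
great $2$-sphere, so we may assume $Y=\Sph^2$ and $S^*Y=SO(3)$. Let $\Theta$
generate rotation of the fibres. Then $H$ and $\Theta$ are the left invariant
fields which generate rotations about two perpendicular axes. The function $f$
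is a sum of $j+1$ terms $f^{(p)}$, where $\Theta f^{(p)}=ipf^{(p)}$ and
$p=-j,-j+2,\dots,j$. By Lagrange interpolation, each $f^{(p)}$ is obtained from
$f$ by applying a polynomial in $\Theta$ of degree $j$.

Project onto an irreducible summand of the right regular representation. This
commutes with $H$ and $\Theta$. The summand has a basis $e_{-N},\dots,e_N$ with
$He_q=iqe_q$. In this basis $\Theta$ is tridiagonal, and all entries adjacent to
the diagonal are nonzero. By Lemma~\ref{lem:modes} the coordinates of $f$ vanish
for $|q|\leq m+1$. Those of $f^{(p)}$ therefore vanish for $|q|\leq m+1-j$, and
in particular for $|q|\leq1$. The equation $\Theta f^{(p)}=ipf^{(p)}$ is a three
term recursion, so all the coordinates vanish. Thus $f=0$.

Under (iii), $f$ is a function on $Y$, which we may assume real. If $f$ is
constant then $I_mf=0$ gives $f=0$. Otherwise choose $y$ with $df_y\neq0$.
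Extend $\phi_\pi$ to a homogeneous canonical transformation $F$ of
$T^*Y\setminus0$. Since $f\circ F=\pm f$, the map $F$ carries the Hamilton field
of $f$ to that of $\pm f$, and this field is tangent to the fibres. If $\eta$ is
not a multiple of $df_y$, the line $t\mapsto(y,\eta+t\,df_y)$ is an orbit of the
field and avoids the zero section. Hence the base point of $F(y,\eta+t\,df_y)$
is independent of $t$. Letting $t\to+\infty$ and using homogeneity, we see that
it is the base point of $F(y,df_y)$. Such $\eta$ are dense in $T_y^*Y$ because
$\dim Y\geq2$. So all unit speed geodesics from $y$ meet at time $\pi$, contrary
to (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Suppose the coefficients of $V_1-V_2$ are not Schwartz. Then $V_1-V_2=x^{r+1}W$
for some $r\geq1$, where the boundary symbol $w$ of $W$ is not identically zero.
By aradiality $w$ is independent of $\tau$; this is our only use of that
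hypothesis. Write $w=\sum_{j=0}^lw_j(y,\mu)$ with $w_j$ homogeneous of degree
$j$ in $\mu$. By Proposition~\ref{prop:symbol}, for every $v\in S^*Y$ the
polynomial
\[
\Pi_v(\lambda)=\sum_{j=0}^l\lambda^jI_{j+r-1}w_j(v)
\]
vanishes at the given values of $\lambda$.

Put $v^*=-\phi_\pi(v)$. Then $\phi_s(v^*)=-\phi_{\pi-s}(v)$, and so
$\Pi_{v^*}(\lambda)=\Pi_v(-\lambda)$. Thus $\Pi_v$ also vanishes at the
negatives of the given values. It has $2\lfloor l/2\rfloor+2>l$ distinct zeros,
so $I_{j+r-1}w_j=0$ for every $j$. Proposition~\ref{prop:inj} now gives $w=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonres}]
The flow is unitary on the separable space $L^2(S^*Y)$, so $H$ has countably
many eigenvalues. Replacing $h_0$ by $ch_0$ multiplies them by $c^{-1/2}$. This
proves the last assertion.

Now let $u=u_1+iu_2$ be smooth, with $Hu=iqu$ and $q\neq0$. Let $\alpha$ be the
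contact form, and put $\beta=u_1du_2-u_2du_1$. Then $\beta(H)=q|u|^2$, and
Stokes' theorem for $\beta\wedge\alpha\wedge(d\alpha)^{n-3}$ gives
\begin{equation}\label{eq:stokes}
q\int_{S^*Y}|u|^2\,\alpha\wedge(d\alpha)^{n-2}
=2\int_{S^*Y}du_1\wedge du_2\wedge\alpha\wedge(d\alpha)^{n-3}.
\end{equation}
If there is a dense orbit, the invariant function $|u|^2$ is constant. Then
$du_1\wedge du_2=0$, and \eqref{eq:stokes} gives $u=0$.

In general, define sections $J_1,J_2$ of $\ker\alpha$ by
$d\alpha(J_j,\cdot)=du_j$ on $\ker\alpha$. The integrand on the right of
\eqref{eq:stokes} is a constant multiple of
$d\alpha(J_1,J_2)\,\alpha\wedge(d\alpha)^{n-2}$. The field $J=J_1+iJ_2$ satisfies
$d\phi_s(J(v))=e^{-iqs}J(\phi_sv)$. Hence $J_1(v)$ and $J_2(v)$ are the initial
data of bounded normal Jacobi fields. On a closed manifold without conjugate
points, such data lie in the stable Green subspace, which is Lagrangian
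\cite[Section 2]{Eb}. So $d\alpha(J_1,J_2)=0$, and again $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $L=\lfloor l/2\rfloor$, and let $\lambda_1,\dots,\lambda_L$ be the given
values. With a real cutoff $\chi$ equal to $1$ near $x=0$, consider the aradial
short range perturbations
\[
W_r=\chi(x)\,x^{r+1}\sum_{j=0}^Lc_{rj}\,(x^2\Delta_{\Sph^{n-1}})^j,
\qquad c_{rj}\in\R,\quad r\geq1.
\]
For $V_1-V_2=W_r$, the symbol \eqref{eq:symbol} is
\begin{equation}\label{eq:radsym}
\frac{\lambda^{r+1-2k}}{2ik}\,p_r(\lambda^2),\qquad
p_r(E)=\sum_{j=0}^Lc_{rj}E^j\int_0^\pi\sin^{r-1+2j}s\,ds .
\end{equation}
Any real polynomial of degree at most $L$ occurs as $p_r$.

Write $V^{(r)}=W_1+\dots+W_r$ and
$A_{r,m}=S_0(\lambda_m)^{-1}S_{V^{(r)}}(\lambda_m)-\Id$. Choose
$p_1(E)=\prod_m(E-\lambda_m^2)$. Then $W_1\neq0$, and each $A_{1,m}$ has order
$-2$. Suppose inductively that each $A_{r-1,m}$ has order $-r$. Its principal
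symbol is constant on $S^*\Sph^{n-1}$ by rotation invariance, and imaginary by
unitarity. By interpolation we can choose $p_r$ so that \eqref{eq:radsym}
cancels these $L$ constants. Then each $A_{r,m}$ has order $-r-1$.

Borel's lemma gives $V=\sum_{j\leq L}c_j(x)(x^2\Delta_{\Sph^{n-1}})^j$, with real
$c_j$, such that $V-V^{(r)}\in x^{r+2}\Diff^{2L}(X)$ for every $r$. Its
coefficients are not Schwartz, because $W_1\neq0$. By
Proposition~\ref{prop:symbol}, $S_V(\lambda_m)-S_0(\lambda_m)$ is smoothing.
\end{proof}

\section{The reaction matrix for Euclidean space}\label{s:K}

This section contains the estimates behind Theorem~\ref{thm:transp}. We work on
$\R^n$, $n\geq2$, and take $\lambda=1$, as a dilation allows. To keep all our
equations real we use the reaction matrix, or $K$-matrix, of collision theory in
place of $S_V$. We write $B(\rho)$ for the closed ball of radius $\rho$ about
the origin, and put
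\[
p(\xi)=|\xi|^{2k}-1,\qquad |V|_\sigma=\sup\jz^\sigma|V(z)|,\qquad
\widehat V(\xi)=\int e^{-iz\cdot\xi}V(z)\,dz .
\]
An operator is called \emph{invariant} if it commutes with $O(n)$.

Let $\cH=\jz L^2(\R^n)$ and $\cH'=\jz^{-1}L^2(\R^n)$. We use the following
standard facts \cite{Ag}. The operators $R_\pm=(p(D)\mp i0)^{-1}$ are bounded
from $\cH'$ to $\cH$, and $R_\pm V$ is compact on $\cH$ if $V$ is Schwartz. The
operator
\[
\cE\psi(z)=\int_{\Sph^{n-1}}e^{iz\cdot\omega}\psi(\omega)\,d\omega
\]
is bounded from $L^2(\Sph^{n-1})$ to $\cH$. In addition, by stationary phase,
$\cE$ maps smooth functions into $\cA_1$, and $R_\pm$ maps Schwartz functions
into $e_\pm C^\infty(X)$; see also \cite[Theorem 2.1]{CJ}.

Fix $c\in\R$ and set
\begin{equation}\label{eq:G}
G=(\tfrac12+ic)R_++(\tfrac12-ic)R_- .
\end{equation}
This operator is symmetric and invariant. We have $p(D)G=\Id$, and $Gp(D)=\Id$
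on Schwartz functions. Let $\cU$ be the set of continuous real radial $V$ such
that $|V|_2<\infty$ and $1+GV$ is invertible on $\cH$. It contains $0$ and is
open for the norm $|\cdot|_2$. For $V\in\cU$ define
\[
K(V)=\cE^*V(1+GV)^{-1}\cE ,
\]
a self-adjoint invariant operator on $L^2(\Sph^{n-1})$.

\begin{lemma}\label{lem:KS}
If $V,V_0\in\cU$ are Schwartz and $K(V)=K(V_0)$, then $S_V(1)=S_{V_0}(1)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a spherical harmonic of degree $m$. Put $u=(1+GV)^{-1}\cE\psi$,
and define $u_0$ in the same way from $V_0$. Then $(p(D)+V)u=0$. By ellipticity
all derivatives of $u$ lie in $\cH$. So $Vu$ is Schwartz, and
$u=\cE\psi-GVu\in\cA_1$. The same holds for $u_0$.

The restriction to the unit sphere of the Fourier transform of $Vu-V_0u_0$ is
$(K(V)-K(V_0))\psi=0$. Hence $Vu-V_0u_0=p(D)F$ with $F$ Schwartz, and
$u-u_0=-F$. Thus $b^\pm(u)=b^\pm(u_0)$, and the two scattering matrices agree on
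$b^-(u)$.

The map $\psi\mapsto b^-(u)$ is invariant, so it preserves the harmonics of
degree $m$. If $b^-(u)=0$, then $u$ is Schwartz by Proposition~\ref{prop:CJ}(a),
and $\cE\psi=u-Gp(D)u=0$. The map is therefore injective on this finite
dimensional space, and hence onto. So the scattering matrices agree on all
spherical harmonics.
\end{proof}

An invariant operator on the sphere with a continuous kernel has a kernel of the
form $\kappa(\theta-\omega)$, for a unique radial function $\kappa$ on $B(2)$.
We identify the operator with $\kappa$, which is real if the operator is
self-adjoint. For integrable $V\in\cU$ we then have
\begin{equation}\label{eq:born}
\begin{gathered}
K(V)=\widehat V|_{B(2)}+N(V),\\
N(V)=-\cE^*VGV\cE+\cE^*V(1+GV)^{-1}GVGV\cE .
\end{gathered}
\end{equation}
Our aim is to show that $N(V)$ is smoother than $\widehat V$. An invariant
operator acts on the harmonics of degree $m$ as a scalar $\kappa_m$, and we
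first relate the regularity of $\kappa$ to the decay of these scalars.
Throughout, $M=m+1$.

\begin{lemma}\label{lem:markov}
Let $0<\delta<1$ and $\nu\geq n$, and suppose $|\kappa_m|\leq M^{-\nu}$ for all
$m$. Then $\kappa\in C^j(B(2))$ for $2j\leq\nu-n$, and
$\kappa\in C^j(B(2-\delta))$ for $j\leq\nu-n$. The norms are bounded in terms of
$n,\nu,\delta$.
\end{lemma}

\begin{proof}
We have $\kappa=\sum\kappa_mZ_m$, where $Z_m(\theta-\omega)$ is the kernel of the
projection onto the harmonics of degree $m$. Since
$|\theta-\omega|^2=2-2\theta\cdot\omega$, the function $Z_m(\xi)$ is a polynomial
of degree $m$ in $|\xi|^2$. It is bounded by $CM^{n-2}$ on $B(2)$. The
inequalities of Markov and Bernstein for derivatives of polynomials give,
respectively,
\begin{equation}\label{eq:Z}
\|Z_m\|_{C^j(B(2))}\leq CM^{n-2+2j},\qquad
\|Z_m\|_{C^j(B(2-\delta))}\leq CM^{n-2+j}.
\end{equation}
Now sum over $m$.
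\end{proof}

The factor $2$ in the first of these bounds is the loss mentioned in the
introduction. Against it we have the fact that every factor of $V$ contributes
its own decay in $m$.

\begin{lemma}\label{lem:decay}
Let $V_1,V_2,V_3$ be real and radial, let $\sigma_1,\sigma_2,\sigma\geq2$ be
integers, and let $A$ be a bounded invariant operator on $\cH$. Then
\begin{align*}
|(\cE^*V_1GV_2\cE)_m|&\leq
 CM^{4-\sigma_1-\sigma_2}|V_1|_{\sigma_1}|V_2|_{\sigma_2},\\
|(\cE^*V_1AGV_2GV_3\cE)_m|&\leq
 CM^{6-3\sigma}\|A\|\,|V_1|_\sigma|V_2|_\sigma|V_3|_\sigma ,
\end{align*}
with $C$ independent of $m$, $A$ and the $V_j$.
\end{lemma}

\begin{proof}
Let $\psi$ be a harmonic of degree $m$ and norm $1$. Below, $u$ and $f$ denote
functions whose restrictions to spheres about the origin are harmonics of degree
$m$. Invariant operators preserve this property. For integers $a\geq0$ put
\[
\|u\|_a=\bigl\|\jz^{-1}(1+M/\jz)^au\bigr\|_{L^2}
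\asymp\|\jz^{-1}u\|_{L^2}+M^a\|\jz^{-1-a}u\|_{L^2}.
\]
Thus $\|\cdot\|_0$ is the norm of $\cH$. All constants are independent of $m$.

Let $\chi\in C_c^\infty(\R^n)$ be radial and equal to $1$ near the unit sphere.
We claim that
\begin{equation}\label{eq:low}
\|\chi(D)u\|_a\leq C_a\|u\|_0 .
\end{equation}
It is enough to treat even $a$. The operator $(1+\Delta_{\Sph^{n-1}})^{a/2}$
multiplies $\chi(D)u$ by a number comparable to $M^a$. It is also a differential
operator on $\R^n$ whose coefficients are polynomials of degree at most $a$.
Every $\p^\alpha\chi(D)$ is bounded on $\cH$, so \eqref{eq:low} follows.

Next split $G=\chi(D)G+(1-\chi(D))G$. The first term is estimated by
\eqref{eq:low}. The second is a Fourier multiplier whose symbol is bounded
together with all its derivatives, so it is bounded on each space $\jz^jL^2$.
Since also $\cE\psi=\chi(D)\cE\psi$, we obtain
\begin{equation}\label{eq:GE}
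\|Gf\|_a\leq C_a\|\jz^2f\|_a,\qquad\|\cE\psi\|_a\leq C_a .
\end{equation}
The inequality $\jz^{-b}\leq M^{-b}(1+M/\jz)^b$ gives, for integers $b\geq0$,
\[
\|\jz^2Vu\|_a\leq M^{-b}|V|_{b+2}\|u\|_{a+b}.
\]
Combining this with \eqref{eq:GE}, we find
\begin{align*}
\|GVu\|_a&\leq CM^{-b}|V|_{b+2}\|u\|_{a+b},\\
|\la Vu,\cE\psi\ra|&\leq\|u\|_0\,\|\jz^2V\cE\psi\|_0
\leq CM^{-b}|V|_{b+2}\|u\|_0 .
\end{align*}
For the quadratic estimate, apply the first line to $u=\cE\psi$ with $a=0$ and
$b=\sigma_2-2$, and then the second with $b=\sigma_1-2$. For the cubic estimate
take $b=\sigma-2$. Apply the first line twice, lowering the index from $2b$ to
$b$ to $0$. Then apply $A$, and finally the second line.
\end{proof}

For the cubic term this gain exceeds the loss. For the quadratic term it does
not, and we need a geometric observation. Two spheres of radius $2$ centred at
antipodal unit vectors meet transversally, and they do so on $|\eta|^2=3$, away
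from the zeros of $p$.

\begin{lemma}\label{lem:back}
There is $\delta\in(0,1/4)$ with the following property. Let $V_1,V_2$ be real
and radial, with $|V_j|_{n+2}<\infty$ and with $\widehat V_j$ supported in the
shell
\[
\Sigma=\{\xi:2-2\delta\leq|\xi|\leq2+2\delta\}.
\]
Then $\kappa=\cE^*V_1GV_2\cE$ is smooth on $\Sigma\cap B(2)$, and its $C^j$ norm
there is at most $C_j|V_1|_{n+2}|V_2|_{n+2}$.
\end{lemma}

\begin{proof}
Let $\theta,\omega$ be unit vectors with $\rho=|\theta-\omega|\geq2-2\delta$.
Put $e=(\theta-\omega)/\rho$ and $\zeta=(\theta+\omega)/2$. Then $\zeta\perp e$
and $|\zeta|^2=1-\rho^2/4$. Write $\eta\in\R^n$ as $\eta=\zeta+te+R\vartheta$,
where $R\geq0$ and $\vartheta$ is a unit vector orthogonal to $e$. In terms of
$a=|\eta-\theta|$ and $b=|\eta-\omega|$,
\begin{gather*}
t=\frac{b^2-a^2}{2\rho},\qquad R^2=\frac{a^2+b^2}2-t^2-\frac{\rho^2}4,\\
|\eta|^2=|\zeta|^2+t^2+R^2+2R\,\zeta\cdot\vartheta,\qquad
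d\eta=\frac{ab}{\rho}R^{n-3}\,da\,db\,d\vartheta .
\end{gather*}
At $a=b=\rho=2$ we have $t=0$, $\zeta=0$ and $R^2=|\eta|^2=3$. So for small
$\delta$ the support of $\widehat V_1(\theta-\eta)\widehat V_2(\eta-\omega)$
avoids the zeros of $p$. Regarding $\widehat V_j$ as a function of the radius,
we get
\begin{align*}
(2\pi)^n\kappa(\theta-\omega)
&=\int\frac{\widehat V_1(\theta-\eta)\widehat V_2(\eta-\omega)}{p(\eta)}\,d\eta
=\iint\widehat V_1(a)\widehat V_2(b)\,J(a,b,\rho)\,da\,db,\\
J(a,b,\rho)&=\frac{ab}{\rho}R^{n-3}\int_{\Sph^{n-2}}
\frac{d\vartheta}{(|\zeta|^2+t^2+R^2+2R|\zeta|\vartheta_1)^k-1}.
\end{align*}
For $n=2$ the last integral is a sum of two terms. It is analytic in
$(t,R,|\zeta|)$ near $(0,\sqrt3,0)$. It is even in $|\zeta|$, by the symmetry
$\vartheta\mapsto-\vartheta$, and is therefore analytic in
$|\zeta|^2=1-\rho^2/4$. Hence $J$ extends analytically to a neighbourhood of
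$(2,2,2)$. For small $\delta$ we may differentiate in $\rho$ under the integral,
and the bounds follow from $\sup|\widehat V_j|\leq C|V_j|_{n+2}$.
\end{proof}

Fix this $\delta$. We now choose spaces in which the least regular part of
$\widehat V$ is confined to $\Sigma$. Let $\sigma\geq\sigma_0=2n+11$ be an
integer.

\begin{defn}
Let $\cX_\sigma$ be the Banach space of real radial functions in
$C^\sigma(B(2))$ whose restrictions to $B(2-\delta)$ lie in
$C^{\sigma+n+6}(B(2-\delta))$. Let $\cY_\sigma$ be the Banach space of sums
$V=V'+V''$ of continuous real radial functions such that
\[
\operatorname{supp}\widehat{V'}\subset\Sigma,\qquad
|V'|_\sigma+|V''|_{\sigma+n+6}<\infty .
\]
The norm of $V$ is the infimum of the last sum over all such decompositions.
\end{defn}

The inclusion $\cX_{\sigma+1}\subset\cX_\sigma$ is compact. Smooth functions are
dense in $\cX_\sigma$, by dilation and mollification. The space $\cY_\sigma$
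contains all real radial Schwartz functions, and its norm dominates
$|\cdot|_\sigma$.

Given $\gamma\in\cX_\sigma$, apply Seeley's extension operator \cite{Se} in the
variable $|\xi|$ and cut off. This operator is linear and bounded on every
$C^j$. We obtain a real radial $C^\sigma$ extension $\tilde\gamma$ supported in
$B(2+2\delta)$. Let $\Ext\gamma$ be its inverse Fourier transform. Choose a
smooth radial cutoff $\chi$ supported in $B(2-\delta)$ and equal to $1$ on
$B(2-2\delta)$. The splitting
$\tilde\gamma=(1-\chi)\tilde\gamma+\chi\tilde\gamma$ shows that
\begin{equation}\label{eq:ext}
\Ext:\cX_\sigma\to\cY_\sigma\ \text{ is bounded},\qquad
\widehat{\Ext\gamma}\,|_{B(2)}=\gamma .
\end{equation}
The operator $\Ext$ does not depend on $\sigma$, and it maps
$\bigcap_\sigma\cX_\sigma$ continuously into the Schwartz space.

\begin{prop}\label{prop:gain}
For every $\sigma\geq\sigma_0$, $N$ is a smooth map from the open subset
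$\cU\cap\cY_\sigma$ of $\cY_\sigma$ to $\cX_{\sigma+1}$, and $N'(0)=0$.
\end{prop}

\begin{proof}
The map $V\mapsto(1+GV)^{-1}$ is smooth, with values in the bounded invariant
operators on $\cH$, and $N(V)$ is self-adjoint. By \eqref{eq:born} it is enough
to show that the two expressions in Lemma~\ref{lem:decay} are bounded
multilinear functions of $V_j\in\cY_\sigma$ and of $A$, with values in the
complexification of $\cX_{\sigma+1}$.

Since $2\sigma+2\geq\sigma+n+7$, Lemma~\ref{lem:markov} gives a bound in
$\cX_{\sigma+1}$ as soon as $\nu\geq2\sigma+n+2$. For the cubic expression,
Lemma~\ref{lem:decay} provides $\nu=3\sigma-6$, which is large enough.

In the quadratic expression write $V_j=V_j'+V_j''$. The three terms containing
some $V_j''$ have
\[
\nu\geq\sigma+(\sigma+n+6)-4=2\sigma+n+2 .
\]
The remaining term $\cE^*V_1'GV_2'\cE$ has $\nu=2\sigma-4$. Because
$\sigma\geq2n+11$, we have $\nu-n\geq\sigma+n+7$. So Lemma~\ref{lem:markov}
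bounds this term in $C^{\sigma+n+7}(B(2-\delta))$. Lemma~\ref{lem:back} bounds
all its derivatives on $2-2\delta\leq|\xi|\leq2$. The two regions overlap and
cover $B(2)$, so this term too is bounded in $\cX_{\sigma+1}$.
\end{proof}

\section{Potentials with the same scattering matrix}\label{s:transp}

It remains to deduce Theorem~\ref{thm:transp} from Proposition~\ref{prop:gain}.
Let $V_0$ be as in the theorem, with $\lambda=1$.

We first choose $c$ in \eqref{eq:G} so that $V_0\in\cU$. If $k>1$, then $V_0$ is
small and $c=0$ will do. If $k=1$, then $1+GV_0$ is the identity plus a compact
operator which depends holomorphically on $c\in\mathbb C$. At $c=-i/2$ it equals
$1+R_+V_0$. As in Lemma~\ref{lem:KS}, an element of the kernel of this operator
is a solution in $\cA_1$ with $b^-=0$. It is therefore Schwartz, and it vanishes
because $\Delta+V_0$ has no positive eigenvalues \cite{Ka}. By the analytic
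Fredholm theorem, $1+GV_0$ is invertible for $c$ outside a discrete set. We fix
a real $c$ for which it is invertible.

Let $\cW$ be the infinite dimensional space of real radial Schwartz functions
whose Fourier transforms vanish on $B(2)$. For $\gamma\in\cX_{\sigma_0}$ and
$W\in\cW$ such that $V_0+\Ext\gamma+W\in\cU$, put
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(\gamma,W)&=K(V_0+\Ext\gamma+W)-K(V_0)\\
&=\gamma+N(V_0+\Ext\gamma+W)-N(V_0)\in\cX_{\sigma_0}.
\end{aligned}
\end{equation}
The derivative in $\gamma$ at the origin is $\Id+N'(V_0)\Ext$. The second term
is compact by Proposition~\ref{prop:gain}, so this derivative is Fredholm of
index $0$.

\begin{lemma}\label{lem:onto}
There is a finite dimensional subspace $\cW_0\subset\cW$ such that
$\Psi'(0,0):\cX_{\sigma_0}\times\cW_0\to\cX_{\sigma_0}$ is onto.
\end{lemma}

\begin{proof}
If $k>1$, the norm $\|V_0\|_{\cY_{\sigma_0}}\leq|V_0|_{3n+17}$ is small. Since
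$N'(0)=0$, the operator $\Id+N'(V_0)\Ext$ is then invertible, and we take
$\cW_0=0$.

Let $k=1$. The range of $\Id+N'(V_0)\Ext$ is closed and has finite codimension.
So it suffices to show that a continuous functional $\Lambda$ on
$\cX_{\sigma_0}$ vanishes if it annihilates $\Psi'(0,0)(\gamma,W)$ for all
$\gamma\in\cX_{\sigma_0}$ and $W\in\cW$.

By \eqref{eq:ext}, every real radial $U\in C_c^\infty(\R^n)$ has the form
$\Ext\gamma+W$, with $\gamma=\widehat U|_{B(2)}$. Thus $\Lambda$ annihilates
\[
K'(V_0)U=\cE^*(1+V_0G)^{-1}U(1+GV_0)^{-1}\cE .
\]
Choose harmonics $\psi_m$ of degree $m$ and norm $1$, and put
$u_m=(1+GV_0)^{-1}\cE\psi_m\neq0$. The eigenvalues of $K'(V_0)U$ are the numbers
$\int U|u_m|^2$. They decay rapidly in $m$, because the kernel is smooth by
Proposition~\ref{prop:gain}. By \eqref{eq:Z}, the expansion of $K'(V_0)U$ in the
$Z_m$ converges in $\cX_{\sigma_0}$, and $c_m=\Lambda(Z_m)$ grows at most
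polynomially. Hence
\begin{equation}\label{eq:orth}
\sum_{m\geq0}c_m\int U|u_m|^2\,dz=0 .
\end{equation}

Fix $U\geq0$ equal to $1$ on $B(2)$. The rapid decay just noted, together with
interior elliptic estimates for $(\Delta+V_0-1)u_m=0$, shows that
$\|u_m\|_{C^j(B(1))}$ decays rapidly in $m$ for each $j$. Moreover $u_m$ is
$\psi_m$ times a nonzero regular solution of the radial equation. That equation
has a regular singular point at the origin, with exponents $m$ and $2-n-m$. So
$u_m$ vanishes to order exactly $m$ there.

Suppose $m_0$ is the least index with $c_{m_0}\neq0$. Apply \eqref{eq:orth} to
$U(z/\rho)$ and let $\rho\to0$. The term $m=m_0$ is asymptotic to a nonzero
multiple of $\rho^{n+2m_0}$. For $m>m_0$ and $|z|\leq1$, Taylor's formula gives
\[
|u_m(z)|\leq C\|u_m\|_{C^{m_0+1}(B(1))}|z|^{m_0+1},
\]
so the other terms sum to $O(\rho^{n+2m_0+2})$. This contradiction shows that
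every $c_m$ is zero.

A smooth element of $\cX_{\sigma_0}$ has rapidly decaying eigenvalues, so its
expansion in the $Z_m$ converges in $\cX_{\sigma_0}$. Thus $\Lambda$ annihilates
it. Such elements are dense, so $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transp}]
Enlarge $\cW_0$ so that its dimension is at least $D$. Near the origin of
$\cX_{\sigma_0}\times\cW_0$ the map $\Psi$ is smooth. Its derivative at the
origin is onto, and is Fredholm of index $\dim\cW_0$. By the implicit function
theorem, the zeros of $\Psi$ near the origin form a manifold $\mathcal M$ of
dimension $\dim\cW_0$ which contains the origin.

On $\mathcal M$, equation \eqref{eq:Psi} reads
\[
\gamma=N(V_0)-N(V_0+\Ext\gamma+W).
\]
Suppose $\gamma$ is a continuous function on $\mathcal M$ with values in
$\cX_\sigma$, as it is for $\sigma=\sigma_0$. By \eqref{eq:ext} and
Proposition~\ref{prop:gain}, it is then continuous with values in
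$\cX_{\sigma+1}$. There is no need to shrink $\mathcal M$ at this step, because
$\cU$ does not depend on $\sigma$. By induction, $V=V_0+\Ext\gamma+W$ is a real
radial Schwartz function, and it depends continuously on the point of
$\mathcal M$ in the Schwartz topology.

Different points of $\mathcal M$ give different potentials, since $\gamma$ is
the restriction of $\widehat V-\widehat V_0$ to $B(2)$, and then
$W=V-V_0-\Ext\gamma$. Each of these potentials has $K(V)=K(V_0)$, so
$S_V(1)=S_{V_0}(1)$ by Lemma~\ref{lem:KS}. An embedding of $\R^D$ in
$\mathcal M$ which takes $0$ to the origin gives the required family.
\end{proof}

\end{document}
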